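\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{hyperref}

\begin{document}

\title{Exact large-spin law for the quantum-to-classical crossover of a cavity QED spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, without truncating the dynamics, how a large spin size $S$ controls the formation of spin glass order in the lossy multimode Dicke model. We prove that in the thermodynamic limit order appears after a delay $\tau_S=[\ln S+\frac32\ln\ln S]/2\lambda+O(1)$, and we give the rate $\lambda$ and the constant term in closed form. Once this delay is subtracted, the two-time correlations of all large spins collapse onto those of one classical orbit. At a fixed waiting time the order parameter therefore vanishes as $1/S$, instead of saturating exponentially as suggested by earlier numerical work. After the delay the spins freeze: the Edwards-Anderson parameter, measured over intervals much shorter than $\sqrt S$, exceeds a constant independent of $S$ for almost all waiting times up to order $S$.
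\end{abstract}

\maketitle

\emph{Introduction} -- In a spin glass (SG), competing random interactions freeze the spins into an irregular pattern~\cite{BY}. Much is known about this state in equilibrium, and far less about its birth in real time, especially when quantum fluctuations trigger it. Multimode cavity QED has brought this question into the laboratory. Atomic clusters act as collective spins, photons supply frustrated interactions, and the emitted light reveals the spin configuration~\cite{Kroeze,MarshExp}. The ordering of clusters of about $10^5$ atoms has recently been imaged as it unfolds~\cite{Schuller}.

The number of atoms in a cluster fixes the spin size $S$, and with it the strength of quantum fluctuations. Hosseinabadi, Chang and Marino~\cite{HCM,HCMlong} studied the resulting quantum-to-classical (QC) crossover by numerically solving a two-particle irreducible field theory, truncated at next-to-leading order in $1/S$. They fitted the SG order parameter to $q_{\rm EA}=q_c-r_qe^{-AS}$ and identified $q_c$ as its classical value. They also noticed that large spins order slowly, and that the range of the fit depends on the waiting time. Other approaches address steady states~\cite{Strack,Buchhold}, simulate a few spins~\cite{MarshTh}, or truncate a phase-space expansion~\cite{Timofeev}. Rigorous classical limits are available at fixed times~\cite{FKL}, or for a fixed number of degrees of freedom that all diffuse~\cite{HRR}. To our knowledge, no controlled result covers SG formation in this model, which involves infinitely many spins and times that diverge with $S$.\\

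\emph{Outline of results} -- In this Letter we prove the large-$S$ crossover law for the model and the paramagnetic initial state of Ref.~\cite{HCM}, at any coupling above threshold. Vacuum fluctuations first grow in a continuum of unstable modes and become macroscopic at a time $\tau_S$, which we compute up to a vanishing error (Theorem~1). In the nonlinear stage that follows, $S$ enters only through $\tau_S$ (Theorem~2). At waiting time $\tau$, the crossover is thus governed by the ratio $S/S_*(\tau)$, where $S_*\propto\tau^{-3/2}e^{2\lambda\tau}$. Finally, the resulting state is frozen, and it survives for times exponentially longer than it takes to form (Theorem~3).

A logarithmic delay is familiar from the decay of a single unstable mode~\cite{Suzuki,Haake}, and the factor $\tau^{-3/2}$ has the same spectral origin as in the spherical SK model~\cite{CD}. Our contribution is to control the nonlinear quantum dynamics of extensively many such modes through saturation and beyond. The results are asymptotic in $S$, and they do not test the fit of Ref.~\cite{HCM} at $S\sim1$.\\

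\emph{Model} -- We consider $N$ spins of size $S$ and $N$ cavity modes, with
\begin{equation}
H=\Delta\sum_iS^z_i+\omega\sum_\alpha a^\dagger_\alpha a_\alpha+2\sum_{\alpha,i}g_{\alpha i}(a_\alpha+a_\alpha^\dagger)S^x_i .
\end{equation}
Each mode decays through the Lindblad term $\kappa(2a\rho a^\dagger-\{a^\dagger a,\rho\})$, and $\Delta,\omega,\kappa>0$. The $g_{\alpha i}$ are independent centered Gaussians of variance $g^2/4NS$. At $t=0$ the cavity is empty and $S^z_i=-S$. We always send $N\to\infty$ before $S\to\infty$.

Let $\hbar=1/S$, $(x,y,w)=\hbar(S^x,S^y,S^z+S)$ and $a=\sqrt{S/2}\,(X+iP)$. Set $V=\omega P-\kappa X$ and $\Omega^2=\omega^2+\kappa^2$. The matrix $\gamma_{\alpha i}=2\sqrt{2S}\,g_{\alpha i}$ has entries of variance $2g^2/N$. The exact Heisenberg-Langevin equations~\cite{GC} for $u=(x,y,w,X,V)$ are
\begin{equation}\label{eom}
\begin{gathered}
\dot x=-\Delta y,\qquad \dot y=\Delta x+h-hw,\qquad \dot w=hy,\\
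dX=V\,dt-\sqrt{\kappa\hbar}\,dB_1,\qquad h=\gamma^TX,\\
dV=-(2\kappa V+\Omega^2X+\omega\gamma x)\,dt+\sqrt{\kappa\hbar}\,(\kappa\,dB_1-\omega\,dB_2).
\end{gathered}
\end{equation}
Products are taken site by site. The $B_{1,2}$ are the quadratures of the vacuum input, with $dB_{1,2}^2=dt$. As operators, $|x|,|y|\le1$ and $0\le w\le2$.

Let $\Psi$ be the initial state of the system and its input fields. We write $(F,F')=N^{-1}\sum_i{\rm Re}\langle F_i\Psi|F'_i\Psi\rangle$ and $\|F\|^2=(F,F)$. The correlation function and the Edwards-Anderson parameter over an interval $T$ are
\begin{equation}
\begin{split}
C(t,t')&=\overline{(x(t),x(t'))},\\
q_{\rm EA}(\tau,T)&=\frac1{T^2}\int_\tau^{\tau+T}\!\!\int_\tau^{\tau+T}C(t,t')\,dt\,dt' ,
\end{split}
\end{equation}
where the bar is the disorder average. If $C$ has a plateau, $q_{\rm EA}$ measures its height. Rotating spin $i$ by $\pi$ about $z$ and reversing column $i$ of $\gamma$ is a symmetry of the ensemble. Hence $\overline{\langle x_ix_k\rangle}=0$ for $i\ne k$, and there is no ferromagnetic order. Below, $\lesssim$ and $c$ involve constants that depend only on $\Delta,\omega,\kappa,g$, and $o(1)$ refers to $S\to\infty$.\\

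\emph{Dynamics of SG formation} -- Dropping $w$ from Eqs.~\eqref{eom} gives a harmonic model with drift matrix $A$ and solution $u^{\rm lin}$. It splits into blocks labeled by the eigenvalues $j$ of $\gamma^T\gamma$, which fill $[0,8g^2]$ as $N\to\infty$. Block $j$ has the characteristic polynomial
\begin{equation}
\mathcal P_j(p)=(p^2+\Delta^2)D(p)-\Delta\omega j,\quad D(p)=(p+\kappa)^2+\omega^2 .
\end{equation}
From now on $g^2>g_c^2=\Delta\Omega^2/8\omega$, so that $\mathcal P_{8g^2}$ has a positive root $\lambda$. Define
\begin{equation}\label{amp}
\begin{gathered}
\frac1\nu=\frac{2\lambda}{\lambda^2+\Delta^2}+\frac{2(\lambda+\kappa)}{D(\lambda)},\\
\mathcal A=\frac{\sqrt\nu\,[1+(\Delta/\omega)(1+\kappa/\lambda)]}{4\sqrt{2\pi}\,(\lambda^2+\Delta^2)},\qquad
S_*(t)=\frac{\mathcal A\,e^{2\lambda t}}{t^{3/2}} .
\end{gathered}
\end{equation}
The delay $\tau_S$ is the large solution of $S_*(\tau_S)=S$:
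\begin{equation}\label{delay}
\tau_S=\frac1{2\lambda}\Big[\ln S+\frac32\ln\frac{\ln S}{2\lambda}-\ln\mathcal A\Big]+o(1).
\end{equation}
The function $K(t,t')=S\lim_N(x^{\rm lin}(t),x^{\rm lin}(t'))$ is independent of $S$. We also set $\varepsilon(t)^2=\hbar e^{2\lambda t}(1+\Delta t)^{-3/2}$.

\textbf{Theorem 1.} \emph{As $t\to\infty$, $K(t,t)/S_*(t)\to1$. Uniformly for $t,t'\le\tau_S$,}
\begin{multline}
\limsup_{N\to\infty}|C(t,t')-K(t,t')/S|\\ \lesssim[\varepsilon(t)+\varepsilon(t')+o(1)]\,\varepsilon(t)\varepsilon(t').
\end{multline}

In particular, $SC(t,t')\to K(t,t')$ at fixed times. Any order parameter built from $C$ at a fixed waiting time vanishes as $1/S$. A positive constant $q_c$ can therefore describe an intermediate range of spin sizes, but it is not the limit $S\to\infty$ of this quench.\\

\emph{Effect of spin size on SG dynamics} -- Near $\tau_S$ the harmonic model fails, yet the dependence on $S$ stays simple. Let $v$ be the top eigenvector of $\gamma^T\gamma$, with $|v|^2=N$. The classical version of Eqs.~\eqref{eom}, with $\hbar=0$, has an orbit $u^{\rm cl}(s)$ that leaves the pole as $x^{\rm cl}\simeq e^{\lambda s}v$ for $s\to-\infty$. Its correlation function $\mathcal C_N(s,s')=\overline{x^{\rm cl}(s)\cdot x^{\rm cl}(s')}/N$ contains neither $S$ nor noise.

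\textbf{Theorem 2.} \emph{Uniformly for $s,s'$ in any bounded interval,}
\begin{equation}
\lim_{S\to\infty}\limsup_{N\to\infty}\big|C(\tau_S+s,\tau_S+s')-\mathcal C_N(s,s')\big|=0 .
\end{equation}
\emph{For $s\le0$ and $N\to\infty$, one has $\mathcal C_N(s,s)=e^{2\lambda s}-be^{4\lambda s}+O(e^{6\lambda s})$, where}
\begin{equation}\label{b}
b=\frac{3(\lambda^2+\Delta^2)^2D(3\lambda)}{\Delta^2\,\mathcal P_{8g^2}(3\lambda)} .
\end{equation}

Doubling a large spin thus postpones the whole ordering process by $\ln2/2\lambda$ and leaves its shape intact. Since $S_*(\tau_S+s)/S\to e^{2\lambda s}$, the correlations at a long waiting time $\tau$ depend on spin size through $S/S_*(\tau)$. The tail of this crossover is algebraic:
\begin{equation}
C(\tau,\tau)\simeq S_*/S-b\,(S_*/S)^2+O\big((S_*/S)^3\big).
\end{equation}
On the other side of the crossover the system is frozen.

\textbf{Theorem 3.} \emph{There are constants $q_0,c_0,T_0>0$ such that the following holds for large $S$ and sufficiently large $N$. First, $C(t,t)\ge q_0$ for $\tau_S\le t\le c_0S$. Second, for each $T\in[T_0,\sqrt S]$,}
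\begin{equation}
q_{\rm EA}(\tau,T)\ge q_0
\end{equation}
\emph{for all $\tau\in[\tau_S,c_0S]$ outside a set of total length $\lesssim T^2$.}

For $T\ll\sqrt S$ the excluded waiting times are a vanishing fraction of the interval. They allow for the initial ordering and for later rearrangements.\\

\emph{Role of photons} -- Consider the energy-like quantity
\begin{multline}\label{E}
E(u)=\tfrac\Delta2\big(\|x\|^2+\|y\|^2+\|w\|^2\big)\\+\tfrac1{2\omega}\big(\|V\|^2+\Omega^2\|X\|^2\big)+(X,\gamma x).
\end{multline}
The nonlinear terms cancel in $\dot E$, because $(y,hw)=(w,hy)$. The It\^o rule then gives, for every $S$ and $N$,
\begin{equation}\label{balance}
\dot E=-\frac{2\kappa}\omega\|V\|^2+\frac{\kappa\,\Omega^2}{\omega S}.
\end{equation}
Photon loss cools whenever the field moves, while vacuum noise heats at a fixed rate proportional to $1/S$. For $g<g_c$ the form $E$ is positive definite, so $C(t,t)\lesssim(1+t)/S$. Hence $g_c$ is the sharp threshold for ordering at times $t\ll S$.

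The equation for the growth rate can be written as
\begin{equation}
\big(1+\lambda^2/\Delta^2\big)\big[1+\lambda(\lambda+2\kappa)/\Omega^2\big]=g^2/g_c^2 .
\end{equation}
At fixed $g/g_c$, $\lambda$ increases strictly with $\omega$. The enhancement of order near $\omega=\Delta$ reported in Ref.~\cite{HCM} is thus a resonance of neither the growth rate nor the heating term in Eq.~\eqref{balance}.\\

\emph{Method} -- The difficulty is that a generic error estimate grows faster than $e^{\lambda t}$, and that the amplified fluctuations are operators which do not commute with the spins. Appendix~A proves a nonlinear stability bound with the sharp rate, relative to any commuting reference trajectory. It combines a growth estimate of the Guo-Tice type~\cite{GT} with a quantum-classical comparison in the spirit of Golse and Paul~\cite{GP}. Appendix~B builds such a reference from the emitted light, using the quantum Kalman filter~\cite{DJ,WD}. The homodyne record is only a mathematical device and does not alter the master equation. Appendices~C to E prove the three theorems, and Appendix~D uses Grenier's method of high-order approximate solutions~\cite{Grenier}.\\

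\emph{Perspectives} -- The coefficient $3/2$ in Eq.~\eqref{delay} comes from the square-root edge of the coupling spectrum. Measuring the delay against atom number in a large network would therefore probe that spectrum. Our bounds do not fix the value of $q_0$, do not address replica symmetry breaking, and stop at times of order $S$, when the injected energy becomes macroscopic. Whether order survives indefinitely at finite $S$ remains open.

\section*{Appendix A: Sharp stability bound}

\emph{Conventions} -- At finite $N$ the spins are bounded, and $X,V$ are Gaussian fields plus bounded operators, so all moments exist. Write $\gamma=O_L\Lambda O_R^T$, with $\Lambda$ diagonal and $O_L,O_R$ independent Haar orthogonal matrices. We fix $\Lambda$ and include the average over $O_L,O_R$ in $(\cdot,\cdot)$. For matrices, $\|\cdot\|$ is the operator norm.

As $N\to\infty$, $\|\gamma\|^2\to8g^2$, and $\zeta=1-j/8g^2$ acquires the density $(2/\pi)\sqrt{\zeta/(1-\zeta)}$ on $[0,1]$~\cite{MP,Geman}. At fixed $S$, with probability tending to one, the largest growth rate and the harmonic moments for $t\le2\tau_S$ are then arbitrarily close to their limits. We restrict to such $\Lambda$, which is harmless because correlations are bounded by one. In the proofs and in the definition of $u^{\rm cl}$, $\lambda$ is the positive root of $\mathcal P_{\|\gamma\|^2}$. In the rare samples without such a root we set $u^{\rm cl}=0$.

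\emph{A quadratic form} -- Define
\begin{align*}
Q&=E+\tfrac{\lambda^2}\Delta\|x\|^2+\tfrac{\lambda(\lambda+2\kappa)}\omega\|X\|^2,\\
Q_0&=\tfrac{\lambda^2+\Delta^2}\Delta\|x\|^2+\tfrac{D(\lambda)}\omega\|X\|^2+2(X,\gamma x).
\end{align*}
We have $Q_0\ge0$, because $(\lambda^2+\Delta^2)D(\lambda)=\Delta\omega\|\gamma\|^2$. The difference $2Q-Q_0$ is a positive combination of the five squared norms, so $Q$ is equivalent to $\|u\|^2$. Under the linear part of the drift in Eqs.~\eqref{eom},
\begin{multline}\label{squares}
2\lambda Q-\dot Q=\lambda Q_0+\lambda\Delta\|w\|^2+\tfrac\lambda\Delta\|\Delta y+\lambda x\|^2\\+\tfrac{\lambda+2\kappa}\omega\|V-\lambda X\|^2\ge0 .
\end{multline}
Thus $\|e^{At}\|\lesssim e^{\lambda t}$. The same calculation bounds block $j$ with the rate $\max(\lambda_j,\lambda/2)$. Here $\lambda_j$ is the positive root of $\mathcal P_j$, or zero if there is none.

A \emph{reference} on $t\ge t_1$ is a differentiable trajectory $\tilde u$, together with a field $\tilde h$, whose components are real functions of $\gamma$ and of the homodyne record before $t_1$. They commute with one another, with $u(t)$ and with the later input. The residual $r$ collects the defects of $(\tilde u,\tilde h)$ in the noiseless Eqs.~\eqref{eom}, including $\tilde h-\gamma^T\tilde X$. For a deterministic cutoff $\eta(t)\lesssim1$, put
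\[
\ell=|\tilde y|+|\tilde w|,\qquad \rho=\|r\|+\|\ell\,1_{\ell>\eta}\| .
\]

\textbf{Lemma 1.} \emph{For $\delta=u-\tilde u$ and $Q=Q(\delta)$,}
\begin{equation}\label{stab}
\dot Q\le(2\lambda+c\eta)Q+c\,(\rho\sqrt Q+\rho^2+\hbar).
\end{equation}
\emph{The same holds with $\hbar=0$ if $u$ is a classical solution with unit spins.}

\emph{Proof.} The linear terms contribute at most $2\lambda Q$, by Eq.~\eqref{squares}. The residual contributes $c\|r\|\sqrt Q$ and the It\^o term $c\hbar$. With $\delta h=h-\tilde h$, the nonlinear terms are $-h\,\delta w-\delta h\,\tilde w$ in $\delta\dot y$ and $h\,\delta y+\delta h\,\tilde y$ in $\delta\dot w$. The two terms containing $h$ cancel in $\dot Q$, since $h$ is Hermitian. The others give
\[
\Delta(\delta h,\ \tilde y\,\delta w-\tilde w\,\delta y)=\Delta(\delta h,\ \tilde yw-\tilde wy).
\]
Use the left form where $\ell\le\eta$, and the right form with the boundedness of $w,y$ where $\ell>\eta$. The second factor then has norm $\lesssim\eta\sqrt Q+\|\ell1_{\ell>\eta}\|$. Finally, $\|\delta h\|\lesssim\sqrt Q+\|r\|$. $\square$

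When $\int\eta\,dt\lesssim1$, integration gives
\begin{multline}\label{int}
\|\delta(t)\|\lesssim e^{\lambda(t-t_1)}\big(\|\delta(t_1)\|+\sqrt\hbar\big)+\int_{t_1}^te^{\lambda(t-t')}\rho\,dt'\\+\Big[\int_{t_1}^te^{2\lambda(t-t')}\rho^2dt'\Big]^{1/2}.
\end{multline}
The choice $\tilde u=0$, $\eta=0$ yields, for all $S$ and $t$,
\begin{equation}\label{apriori}
\|u(t)\|\lesssim\sqrt\hbar\,e^{\lambda t}.
\end{equation}
If the reference spins are unit vectors, we may instead take $\eta=3$. The tail in $\rho$ then vanishes, and Eq.~\eqref{int} holds with $\lambda$ replaced by a larger constant $L$.

\section*{Appendix B: A classical seed from the emitted light}

Set $t_0=(\ln S)^{1/3}$, so that $e^{ct_0^2}=S^{o(1)}$. The force missing from the harmonic model is $f=-hw$.

\textbf{Lemma 2.} \emph{For $t\le t_0$, $\|f\|\le\hbar^{3/4}S^{o(1)}$. There is a centered Gaussian vector $\tilde u(t_0)$, a function of $\gamma$ and of the record up to $t_0$, with $\tilde w=0$ and}
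\[
\|u(t_0)-\tilde u(t_0)\|\lesssim\sqrt{\hbar t_0}.
\]
\emph{Given $\gamma$, it is distributed as the conditional mean of the harmonic model.}

\emph{Proof.} Here $u$ denotes the four variables $(x,y,X,P)$, and $w$ is treated separately. The record is
\[
dY=Ru\,dt+dB_1,\qquad Ru=2\sqrt{\kappa S}\,X .
\]
We use two standard facts about ideal homodyne detection.

(i) The record is a commuting process, and it commutes with later system operators. The innovation $dW=dY-R\,\mathbb E[u|Y]\,dt$ is a standard Wiener process~\cite{BHJ}.

(ii) In the harmonic model, with bosonic $x,y$, the conditional state is a pure Gaussian with deterministic covariance $\Sigma(t)$~\cite{DJ,WD}. Its mean obeys
\begin{equation}\label{kalman}
dm=Am\,dt+G(dY-Rm\,dt),\qquad m(0)=0,
\end{equation}
where $G=\Sigma R^T-\sqrt{\kappa\hbar}\,\mathbf e_X$. Purity means that $u-m$ is a symplectic transform of vacuum quadratures. Hence $(1+i\Theta)(u-m)\Psi=0$, where $\Theta=2S\Sigma\sigma$ and $\sigma$ is the symplectic matrix.

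\emph{Step 1: size of the filter.} In each block, $\Sigma$ is bounded by the error of any other estimator. Estimate $x,y$ by driving the linear spin equations with $\gamma^TdY/2\sqrt{\kappa S}$ in place of $h\,dt$. The error is an undamped oscillator driven by white noise of strength $\lesssim\hbar$, so its variance is $\lesssim\hbar(1+t)$. Feeding this estimate to the damped cavity gives the same bound for $X,P$. Consequently $\|\Theta\|,\|GR\|\lesssim t_0$. The propagator $\Phi$ of $A-GR$ obeys $\|\Phi(t,t')\|\le e^{ct_0(t-t')}$.

\emph{Step 2: the true record.} Now drive Eq.~\eqref{kalman} with the record of the nonlinear model, and put $e=u-m$. Then
\[
e(t)=e^{\rm lin}(t)+\int_0^t\Phi(t,t')\,\mathbf e_yf(t')\,dt' .
\]
The term $e^{\rm lin}$ is the same combination of initial operators and input noise as in the harmonic model. The polarized spin has the same two-point functions as the bosonic vacuum, namely $\langle x^2\rangle=\langle y^2\rangle=\hbar/2$ and $\langle xy\rangle=-i\hbar/2$. Therefore $(1+i\Theta)e^{\rm lin}\Psi=0$ and $\|e^{\rm lin}\|\lesssim\sqrt{\hbar t_0}$. It follows that
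\begin{equation}\label{v1}
\alpha(t)\equiv\|(1+i\Theta)e\|\lesssim t_0\int_0^te^{ct_0(t-t')}\|f\|\,dt' .
\end{equation}
Since $\|f\|\le2\|h\|$, Eq.~\eqref{apriori} also gives $\|e\|\le\sqrt\hbar\,e^{ct_0^2}$.

Define $d\tilde u=A\tilde u\,dt+G\,dW$, with $\tilde u(0)=0$. By (i) and (ii) this process has the stated Gaussian law. The difference $m-\tilde u$ evolves with $A$ and the source $GR\,\mathbb E[e|Y]$. Because $\mathbb E[e|Y]$ is the real part of $\mathbb E[(1+i\Theta)e|Y]$, its norm is at most $\alpha$. Thus
\begin{equation}\label{v2}
\beta(t)\equiv\|m-\tilde u\|\lesssim t_0\int_0^te^{c(t-t')}\alpha\,dt' .
\end{equation}

\emph{Step 3: the force.} Split $h=\phi+\gamma^T(m_X-\tilde X)+\tilde h$, where $\phi=\gamma^Te_X$ and $\tilde h=\gamma^T\tilde X$. Let $\chi=\gamma^T(\Theta e)_X$. Since $\phi_i$ commutes with $w_i$, at each site
\[
\begin{split}
\langle(\phi-i\chi)w^2(\phi+i\chi)\rangle={}&\langle\phi w^2\phi\rangle+\langle\chi w^2\chi\rangle\\&+i\langle w^2[\phi,\chi]+[w^2,\chi]\phi\rangle .
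\end{split}
\]
Up to a function of the record, $\chi_i$ is linear in equal-time system operators, with coefficients $\lesssim t_0$. So $[\phi_i,\chi_i]$ is a number of size $\lesssim\hbar t_0$. The commutator $[w_i^2,\chi_i]$ involves only spin $i$ and has operator norm $\lesssim\hbar t_0$. Averaging over sites,
\[
\|w\phi\|^2\lesssim\alpha^2+\hbar t_0\big(\|w\|^2+\|e\|\big)\lesssim\alpha^2+\hbar^{3/2}e^{ct_0^2}.
\]
Each $\tilde h_i$ commutes with $w_i$ and, given $\gamma$, is Gaussian with variance $\lesssim\hbar e^{2\lambda t}$. Hence
\[
\|w\tilde h\|^2\le2\|w\|\,\|\tilde h^2\|\lesssim\hbar^{3/2}e^{3\lambda t}.
\]
Altogether,
\begin{equation}\label{v3}
\|f\|\lesssim\alpha+\beta+\hbar^{3/4}e^{ct_0^2}.
\end{equation}

\emph{Step 4: closing the bounds.} Multiply Eqs.~\eqref{v1}--\eqref{v3} by $e^{-c't_0t}$ and take suprema over $t\le t_0$. For large $c'$ the terms $\alpha,\beta$ are absorbed in Eq.~\eqref{v3}. This gives $\|f\|+\alpha+\beta\le\hbar^{3/4}S^{o(1)}$, and therefore $\|e\|+\beta\lesssim\sqrt{\hbar t_0}$. Finally, $w(0)\Psi=0$ and $\frac d{dt}\|w\|^2=-2(f,y)$, so $\|w\|^2\le\hbar^{5/4}S^{o(1)}\ll\hbar$. $\square$

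\section*{Appendix C: Proof of Theorem 1}

\emph{Harmonic growth} -- Let $n_X,n_P$ be the white noises driving $X,P$, each of strength $\kappa\hbar$. In block $j$, the Laplace transform of $x^{\rm lin}$ obeys
\begin{multline*}
\mathcal P_j(p)\,\hat x=D(p)[p\,x(0)-\Delta y(0)]\\-\Delta\sqrt j\,\{(p+\kappa)[X(0)+\hat n_X]+\omega[P(0)+\hat n_P]\}.
\end{multline*}
The block is a pair of oscillators with positive masses, nonnegative friction and a symmetric potential. Its nonreal roots therefore have ${\rm Re}\,p\le0$. Since $\mathcal P_j$ increases on $p>0$, the only growing root is the simple root $\lambda_j$.

The initial variances are $\hbar/2$, and $\hat n_{X,P}(\lambda)$ have variance $\kappa\hbar/2\lambda$. At the edge, $\mathcal P'(\lambda)=(\lambda^2+\Delta^2)D(\lambda)/\nu$. The residue of $\hat x$ at $p=\lambda$ thus has variance
\[
\frac{\hbar\nu^2}{2(\lambda^2+\Delta^2)}\Big[1+\frac\Delta\omega\Big(1+\frac\kappa\lambda\Big)\Big].
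\]
Near the edge, $\lambda_j=\lambda-\nu\zeta+O(\zeta^2)$, and
\[
\frac2\pi\int_0^\infty\sqrt\zeta\,e^{-2\nu\zeta t}d\zeta=\frac{(2\nu t)^{-3/2}}{\sqrt\pi}.
\]
Laplace's method gives $K(t,t)/S_*(t)\to1$. The blockwise bound of Appendix~A similarly gives $\|u^{\rm lin}(t)\|\lesssim\varepsilon(t)$.

\emph{Nonlinear error} -- For $t\le t_0$, Lemma~2 and Duhamel's formula give $\|x-x^{\rm lin}\|\le\hbar^{3/4}S^{o(1)}=o(1)\varepsilon$.

For $t_0\le t\le\tau_S$, take the reference $\tilde u(t)=e^{A(t-t_0)}\tilde u(t_0)$, with $\tilde w=0$ and $\tilde h=\gamma^T\tilde X$. It is distributed as a conditional mean of $u^{\rm lin}(t)$, so $\|\tilde u\|\lesssim\varepsilon$. Each of $\tilde y,\tilde h$ equals $O_R$ times a centered Gaussian vector independent of $O_R$. By rotation invariance, the $2k$-th moment of any component is at most $c_k\varepsilon^{2k}$.

The only residual is $\tilde h\tilde y$, with norm $\lesssim\varepsilon^2$. With $\eta=\sqrt\varepsilon$ we have $\int\eta\,dt\lesssim1$, and the tail is at most $\|\tilde y^3\|/\eta^2\lesssim\varepsilon^2$. Equation~\eqref{int} and Lemma~2 give
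\begin{equation}\label{lin}
\|u-\tilde u\|\lesssim\sqrt{\hbar t_0}\,e^{\lambda(t-t_0)}+\varepsilon^2\lesssim[o(1)+\varepsilon]\,\varepsilon .
\end{equation}
In the last step we used $\sqrt{t_0}\,e^{-\lambda t_0}(\ln S)^{3/4}\to0$.

The difference $u^{\rm lin}-\tilde u$ has size $\lesssim\sqrt{\hbar t_0}$ at $t_0$. It then evolves linearly with vacuum noise, so it is also $o(1)\varepsilon$. Hence $\|x-x^{\rm lin}\|\lesssim[o(1)+\varepsilon]\varepsilon$ throughout, and the Cauchy-Schwarz inequality finishes the proof. $\square$

\section*{Appendix D: Proof of Theorem 2}

\emph{The classical orbit} -- For $\xi\in\mathbb R^N$ define
\[
\mathcal U(\xi)=\Big(\xi,\,-\frac{\lambda\xi}\Delta,\,0,\,-\frac{\omega\gamma\xi}{D(\lambda)},\,-\frac{\lambda\omega\gamma\xi}{D(\lambda)}\Big).
\]
Extend $A$ by zero on $w$. Let $\mathcal B(u,u')$ have $y$ component $-hw'$, $w$ component $hy'$, and no others. Set $U_1=\mathcal U(v)$, which obeys $AU_1=\lambda U_1$, and
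\[
U_k=(k\lambda-A)^{-1}\sum_{l=1}^{k-1}\mathcal B(U_l,U_{k-l}),\qquad k\ge2 .
\]
The resolvents are uniformly bounded, because $\|e^{At}\|\lesssim e^{\lambda t}$. At fixed $N$ the norms of the $U_k$ are dominated by a Catalan recursion, so $\sum_ke^{k\lambda s}U_k$ converges for sufficiently negative $s$. Its continuation by the classical flow defines $u^{\rm cl}$. Its spins have unit length, since the flow conserves length.

We need bounds uniform in $N$. The spin components and the field $h$ of $U_k$ are built from $v$ by sitewise products and by functions of $\gamma^T\gamma$. At each site they are therefore polynomials in the entries of $O_R$, of degree bounded in terms of $k$. For a polynomial $F$ of fixed degree $d$ on $SO(N)$ and large $N$, one has $\|F\|_{L^p}\le c_{d,p}\|F\|_{L^2}$ for every $p>2$, with $c_{d,p}$ independent of $N$ (Ref.~\cite{EKLM}, Theorem~2.4). We apply this on both components of $O(N)$. All sites have the same law, so the $L^2$ norm at one site equals the norm $\|\cdot\|$. Induction on $k$ now bounds $\|U_k\|$ and all these single-site moments, uniformly in $N$.

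Fix an integer $n\ge4$ with $(n+1)\lambda>L$, and let $u^{[n]}=\sum_{k\le n}e^{k\lambda s}U_k$ for $s\le0$. Its residual is $\lesssim e^{(n+1)\lambda s}$. With $\eta=e^{\lambda s/2}$, the tail is at most $\eta^{-2n}\|\ell^{2n+1}\|$, which obeys the same bound. Apply the classical form of Lemma~1 and let the initial time tend to $-\infty$ at fixed $N$. This gives
\begin{equation}\label{trunc}
\|u^{\rm cl}(s)-u^{[n]}(s)\|\lesssim e^{(n+1)\lambda s}.
\end{equation}

\emph{Matching the seed} -- Fix $s_0<0$ and let $\mu=(\ln S)^{-1/2}$. Call the singular values within $\mu$ of the largest one the window. At $t=\tau_S+s_0$, consider the Gaussian reference $\tilde u$ of Appendix~C. Its components outside the window, or off the growing eigenvector of their block, have norm $\lesssim\tau_S^{3/4}e^{-c\mu(t-t_0)}=o(1)$. Inside the window, the growing eigenvectors differ from the form $\mathcal U$ by $O(\mu)$. Thus $\|\tilde u-\mathcal U(\xi)\|=o(1)$, where $\xi$ is the projection of $\tilde x$ on the window.

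The coordinates $O_R^T\xi$ are independent Gaussians. They are also independent of $O_L,O_R$, because $O_L^TW$ is a standard Wiener process for every $\gamma$. By Appendix~C and the law of large numbers, $|\xi|^2/N=e^{2\lambda s_0}+o(1)$ in mean square.

Let $\Pi$ be the reflection that exchanges $O_R^T\xi/|\xi|$ with the top basis vector, and put
\[
\gamma'=O_L\Pi\Lambda\Pi O_R^T .
\]
This matrix has three properties:
\begin{itemize}
\item It has the law of $\gamma$, since $\Pi$ is independent of the Haar matrices.
\item It obeys $\|\gamma-\gamma'\|\le2\mu$, since $\Pi$ acts only inside the window.
\item Its top right singular vector is $\xi/|\xi|$.
\end{itemize}
From here on, $u^{[n]}$ and $u^{\rm cl}$ are built from $\gamma'$ and $v=\sqrt N\xi/|\xi|$. They are valid references, and the change of matrix adds only $o(1)$ to their residuals. By Eq.~\eqref{lin},
\[
\|u(\tau_S+s_0)-u^{[n]}(s_0)\|\lesssim e^{2\lambda s_0}+o(1).
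\]

\emph{Propagation} -- Take $s_0<s_1<0$. Equation~\eqref{int} with the reference $u^{[n]}$, followed by Eq.~\eqref{trunc}, gives
\[
\|u(\tau_S+s_1)-u^{\rm cl}(s_1)\|\lesssim e^{\lambda(s_0+s_1)}+e^{(n+1)\lambda s_1}+o(1).
\]
For $s>s_1$ use the reference $u^{\rm cl}$ and the rate $L$. The error grows by a factor $\lesssim e^{L(s-s_1)}$, up to $o(1)$. Now send $S\to\infty$, then $s_0\to-\infty$, and finally $s_1\to-\infty$. The error vanishes because $(n+1)\lambda>L$. Since $\gamma'$ has the law of $\gamma$, the collapse follows.

\emph{The coefficient $b$} -- Label the components of $U_k$ by a superscript. The recursion gives $x^{(2)}=x^{(4)}=0$ and
\begin{gather*}
h^{(1)}=-\frac{\lambda^2+\Delta^2}\Delta v,\qquad w^{(2)}=\frac{\lambda^2+\Delta^2}{2\Delta^2}v^2,\\
x^{(3)}=\frac{\Delta D(3\lambda)}{\mathcal P_{\gamma^T\gamma}(3\lambda)}\,h^{(1)}w^{(2)} .
\end{gather*}
The vector $v$ is uniform on its sphere, so $\overline{v_i^4}\to3$. Hence $2(v,x^{(3)})\to-b$, with $b$ as in Eq.~\eqref{b}. Equation~\eqref{trunc} controls the remainder. $\square$

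\section*{Appendix E: Proof of Theorem 3}

Here the norm also averages over the admissible $\Lambda$. The discarded samples contribute nonnegatively to $C(t,t)$ and $q_{\rm EA}$. The cavity is a damped oscillator driven by $\gamma x$, so $\|X\|,\|V\|\lesssim1$ at all times. In particular, $E$ is bounded below.

By Eq.~\eqref{lin} and the alignment of $\tilde u$ with $\mathcal U(\xi)$, for fixed $s<0$,
\[
\|V(\tau_S+s)\|\ge\frac{\lambda\omega\sqrt8\,g}{D(\lambda)}e^{\lambda s}-ce^{2\lambda s}-o(1).
\]
On a fixed, sufficiently negative unit interval of $s$, the right side exceeds a positive constant. We have $E(0)\lesssim\hbar$, so Eq.~\eqref{balance} gives
\[
E(t)\le-2e_0+c\hbar(1+t)\qquad(t\ge\tau_S),
\]
with $e_0>0$ independent of $S$. For small enough $c_0$, $E\le-e_0$ on $[\tau_S,c_0S]$. Since $E\ge-\|\gamma\|\,\|X\|\,\|x\|$, both $\|x\|$ and $\|X\|$ exceed a constant $c_1>0$ there. This proves the first claim.

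Let $x_T$ and $X_T$ be time averages over $[\tau,\tau+T]$, and let $I(\tau)=\int_\tau^{\tau+T}\|V\|^2dt$. Integrating the two cavity equations in \eqref{eom} gives
\begin{align*}
\|X_T-X(\tau)\|&\le\sqrt{TI(\tau)}+\sqrt{\kappa\hbar T},\\
\|\Omega^2X_T+\omega\gamma x_T\|&\lesssim1/T+\sqrt{\hbar/T}.
\end{align*}
Suppose that $TI(\tau)\le c_1^2/16$ and $T_0\le T\le\sqrt S$, with $T_0$ and $S$ large. The first line gives $\|X_T\|\ge c_1/2$. The second then gives $\|x_T\|\ge c_1\Omega^2/4\omega\|\gamma\|$. As $q_{\rm EA}(\tau,T)=\overline{\|x_T\|^2}$, this is the required lower bound.

It remains to measure the other waiting times. Equation~\eqref{balance} and the lower bound on $E$ imply $\int_0^{2c_0S}\|V\|^2dt\lesssim1$. Therefore $\int_0^{c_0S}TI(\tau)\,d\tau\lesssim T^2$. By Markov's inequality, the set where $TI(\tau)>c_1^2/16$ has length $\lesssim T^2$. $\square$

\end{document}
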